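\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}

\title{Infinitesimal rational actions via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\textbf{Abstract:} By a theorem of Gouthier, an infinitesimal commutative unipotent group scheme $G$ over a perfect field acts rationally and generically freely on every variety of dimension at least $\dim\Lie(G)$, and such actions of the Frobenius kernels of $G$ always extend to $G$. We give a short proof, which builds the action by adjoining $p$th roots one at a time and translating each of them by an additive cocycle. The argument needs neither commutativity nor a perfect ground field, and it extends the actions of arbitrary subgroup schemes. A variant covers trigonalizable group schemes.
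\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $X$ be a $k$-variety with function field $K$. Even when $K$ has no non-trivial $k$-automorphism, many infinitesimal group schemes may act on $\spec(K)$, that is, act rationally on $X$. One would like to know which of them can act generically freely. The Frobenius kernel of such a group scheme $G$ fixes the subfield $kK^p$, and a comparison of degrees gives the necessary condition $\dim_k\Lie(G)\leq\dim(X)$.

Brion showed that this condition is sufficient for diagonalizable group schemes \cite[\S3]{Brion}. The related problem of extending an action to a larger group scheme was studied, in the language of Hasse--Schmidt derivations, by Matsumura \cite[Theorem 7]{Matsumura} and by Hoffmann and Kowalski \cite{HK}; the latter treat the Frobenius kernels of $\G_a$ and $\G_m$. Gouthier solved both problems for all commutative unipotent group schemes over a perfect field.

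\begin{thm}[{\cite[Theorem 1.4]{Gouthier}}]\label{gouthier}
Assume that $k$ is perfect. Let $G$ be an infinitesimal commutative unipotent $k$-group scheme and $X$ be a $k$-variety with $\dim(X)\geq\dim_k\Lie(G)$. Then $G$ has a generically free rational action on $X$. Furthermore, for each $r\geq1$, every generically free rational action of $\ker(F_G^r)$ on $X$ is the restriction of a generically free rational action of $G$.
\end{thm}

The proof in \cite{Gouthier}, the only one we know of, describes an action by differential operators. It first presents the Hopf algebra of the Cartier dual of $G$ by means of Witt vectors. It then constructs one operator for each generator, and enforces the relations by solving systems of differential equations within three nested inductions. Group schemes of height one and varieties of dimension larger than $\dim_k\Lie(G)$ require separate arguments.

The purpose of this paper is to give a simpler proof. We prove the following statement, whose cases $H=1$ and $H=\ker(F_G^r)$ give the two assertions of Theorem \ref{gouthier}.

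\begin{thm}\label{main}
Let $k$ be any field of characteristic $p>0$, $G$ be an infinitesimal unipotent $k$-group scheme and $X$ be a $k$-variety with $\dim(X)\geq\dim_k\Lie(G)$. Every generically free rational action on $X$ of a subgroup scheme $H\subseteq G$ extends to a generically free rational action of $G$.
\end{thm}

Here is the idea. One may assume that the Frobenius morphism maps $G$ into $H^{(p)}$, so that $G$ already acts on $kK^p$. Suppose that this action has been extended to a field $E\subsetneq K$. Any additive cocycle $c$ of $G$ with values in $E$ becomes, on $H$, the coboundary of some $t\in K$. We let $G$ act on $E(t)$ by $t\mapsto t+c$. The group law is respected because $c$ is a cocycle. The equation of $t$ over $E$ is respected automatically, because taking $p$th powers erases the difference between $G$ and $H$. So there is no differential equation to solve. It only remains to choose $c$ so that the stabilizer shrinks, and to arrange that $t\notin E$ by a count of degrees.

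Two features of this plan come from \cite[\S5.1]{Gouthier}: the action of the larger group scheme on $kK^p$, and the passage from $kK^p$ to $K$ through extensions of degree $p$. The construction of $c$ imitates Witt's classical solution of embedding problems for $p$-groups in characteristic $p$ \cite{Witt}, with a $p$th root in place of an Artin--Schreier generator. No result of these two papers is assumed. We only rely on the standard facts recalled in Propositions \ref{orders} and \ref{quotient} and Remark \ref{rational}.

With a small addition, the proof also applies to all infinitesimal trigonalizable group schemes (Proposition \ref{trig}). For commutative ones over a perfect field, the existence of generically free rational actions is \cite[Remark 5.13]{Gouthier}.

\vspace{1em}
\noindent\textbf{Outline of the paper.} Section \ref{groups} fixes the notation and isolates the property of unipotent group schemes that we need. Section \ref{actions} recalls free actions on fields and constructs the cocycle $c$ (Lemma \ref{cocycle}). In Section \ref{free} we prove Theorem \ref{main} and then treat the trigonalizable case.

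\section{Finite group schemes}\label{groups}

From now on $k$ is an arbitrary field of characteristic $p>0$, and unadorned products and tensor products are over $k$. A \textit{variety} is a separated geometrically integral $k$-scheme of finite type. The Hopf algebra of a finite $k$-group scheme $G$ is $k[G]$ and its \textit{order} is $o(G)=\dim_kk[G]$. We call $G$ \textit{infinitesimal} if the augmentation ideal of $k[G]$ is nilpotent. \textit{Subgroup} means closed $k$-subgroup scheme. Formulas involving points of schemes are meant for points with values in an arbitrary $k$-algebra.

For a $k$-scheme $Y$, we write $Y^{(p)}$ for its base change along the Frobenius of $k$ and $F_Y\colon Y\to Y^{(p)}$ for the relative Frobenius morphism, given on functions by $a\otimes\lambda\mapsto\lambda a^p$. It is a homomorphism when $Y$ is a group scheme.

\begin{prop}\label{orders}\leavevmode
\begin{enumerate}
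\item If $K$ is the function field of a variety $X$, the relative Frobenius identifies $\spec(K)^{(p)}$ with $\spec(kK^p)$, and $[K:kK^p]=p^{\dim(X)}$.
\item If $G$ is infinitesimal and $s=\dim_k\Lie(G)$, then $o(G)$ is a power of $p$ and $o(\ker(F_G))=p^s$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first point see \cite[Chapter 3, Corollary 2.27]{Liu}. For the second we may take $k$ algebraically closed, and then $k[G]\simeq k[T_1,\dots,T_s]/(T_1^{p^{e_1}},\dots,T_s^{p^{e_s}})$ with all $e_i\geq1$ by \cite[14.4]{Waterhouse}.
\end{proof}

\begin{defi}[Unipotent and trigonalizable group schemes]
A finite $k$-group scheme is \textit{trigonalizable} if it embeds in a group of invertible upper triangular matrices, and \textit{unipotent} if it embeds in a group of upper triangular matrices with diagonal entries equal to $1$ (see \cite[IV.\S2]{DG} for equivalent definitions). Given such an embedding of $G$, we denote the matrix entries by $x_{ij}\in k[G]$.
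\end{defi}

\begin{lemma}\label{entry}
Let $G$ be a finite unipotent $k$-group scheme and $N\neq1$ be a normal subgroup. There exists $x\in k[G]$ with $x|_N\neq0$ such that
\begin{equation}\label{additive}
x(ng)=x(gn)=x(g)+x(n)\qquad(g\in G,\ n\in N).
\end{equation}
The kernel $N'\subsetneq N$ of the homomorphism $x|_N\colon N\to\G_a$ is normal in $G$.
\end{lemma}

\begin{proof}
Among the pairs $i<j$ with $x_{ij}|_N\neq0$, choose one with $j-i$ minimal and put $x=x_{ij}$. In the product formula
$$x(gg')=x(g)+x(g')+\sum_{i<l<j}x_{il}(g)x_{lj}(g'),$$
the sum vanishes by minimality as soon as $g$ or $g'$ lies in $N$. This proves \eqref{additive}. Applying \eqref{additive} to $gn=(gng^{-1})g$ gives $x(gng^{-1})=x(n)$, so $N'$ is normal in $G$.
\end{proof}

\section{Actions of finite group schemes}\label{actions}

In this section $G$ is a finite $k$-group scheme, $E$ is a field containing $k$ and $Y=\spec(E)$.

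\subsection{Free actions and rational actions}

By an \textit{action of $G$ on $E$} we mean a right action on the $k$-scheme $Y$; left actions correspond to these by inversion. It is determined by its coaction, the $k$-algebra homomorphism $\rho\colon E\to E\otimes k[G]$ given by $\rho(t)(y,g)=t(yg)$. The elements $t$ with $\rho(t)=t\otimes1$ form a subfield $E^G$.

\begin{defi}[Action with stabilizer $N$]
Let $N$ be a normal subgroup of $G$. An action of $G$ on $E$ \textit{has stabilizer $N$} if, for all points $y\in Y$ and $g\in G$, we have $yg=y$ exactly when $g\in N$. It is \textit{free} if it has stabilizer $1$.
\end{defi}

Thus an action with stabilizer $N$ is the same as a free action of $G/N$.

\begin{rmk}\label{rational}
Rational actions of $G$ on a variety $X$ correspond bijectively to actions on its function field $K$ \cite[Corollary 3.4]{Brion}. A rational action is \textit{generically free} when the generic point has trivial stabilizer. This amounts to the action on $K$ being free, since every point of $\spec(K)$ is obtained from the generic one by base change.
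\end{rmk}

\begin{prop}\label{quotient}
If $G$ acts freely on $E$ and $L=E^G$, then $[E:L]=o(G)$ and the morphism $Y\times G\to Y\times_LY$, $(y,g)\mapsto(y,yg)$, is an isomorphism.
\end{prop}

\begin{proof}
See \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.
\end{proof}

\subsection{Actions and cocycles}

\begin{defi}[Cocycles and coboundaries]
Let $G$ act on $E$. A \textit{$d$-cochain} is a function on $Y\times G^d$, that is, an element of $E\otimes k[G]^{\otimes d}$. Cochains form a complex under the usual differential of group cohomology, which in degrees $0$, $1$ and $2$ reads
\begin{align*}
\delta t(y,g)&=t(yg)-t(y),\\
\delta c(y,g,g')&=c(yg,g')-c(y,gg')+c(y,g),\\
\delta b(y,g,g',g'')&=b(yg,g',g'')-b(y,gg',g'')+b(y,g,g'g'')-b(y,g,g').
\end{align*}
The elements of the kernel of $\delta$ are the \textit{cocycles} and those of its image are the \textit{coboundaries}.
\end{defi}

The next lemma is the well-known additive form of Hilbert's Theorem 90.

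\begin{lemma}\label{vanishing}
If $G$ acts freely on $E$, every cocycle of positive degree is a coboundary.
\end{lemma}

\begin{proof}
Put $L=E^G$. By Proposition \ref{quotient}, the maps $(y,g_1,\dots,g_d)\mapsto(y,yg_1,\dots,yg_1\cdots g_d)$ identify the complex of cochains with the Amitsur complex $E\to E\otimes_LE\to E\otimes_LE\otimes_LE\to\cdots$. The latter is exact in positive degrees: an $L$-linear retraction $E\to L$, applied to the first factor, gives a contracting homotopy.
\end{proof}

\begin{lemma}\label{cocycle}
Suppose that $G$ is unipotent and acts on $E$ with stabilizer $N\neq1$. There exist a $1$-cocycle $c\in E\otimes k[G]$ and a subgroup $N'\subsetneq N$, normal in $G$, such that
\begin{equation}\label{cut}
c(y,n)=0\iff n\in N'\qquad(y\in Y,\ n\in N).
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ and $N'$ as in Lemma \ref{entry}, and regard $x$ as a $1$-cochain independent of $y$. By \eqref{additive}, the function
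$$\delta x(y,g,g')=x(g')-x(gg')+x(g)$$
does not change when $(g,g')$ is replaced by $(ng,g'n')$ with $n,n'\in N$. It is therefore a $2$-cochain of $G/N$. It is a cocycle, because the cochains of $G/N$ form a subcomplex of those of $G$. As $G/N$ acts freely, Lemma \ref{vanishing} gives a $1$-cochain $a$ of $G/N$ with $\delta a=\delta x$. Then $c=x-a$ is a $1$-cocycle of $G$. For $n\in N$ we have
$$a(y,n)=a(y,1)=\delta a(y,1,1)=x(1)=0,$$
hence $c(y,n)=x(n)$, which proves \eqref{cut}.
\end{proof}

\section{Generically free rational actions}\label{free}

\subsection{Partial extensions}\label{partial}

Let $K$ be the function field of a variety, $G$ be an infinitesimal $k$-group scheme and $H$ be a subgroup with ideal $I\subseteq k[G]$. Suppose that $H$ acts freely on $K$, with coaction $\rho_H\colon K\to K\otimes(k[G]/I)$. In this subsection we also assume that
\begin{equation}\label{small}
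a^p=0\quad\text{for all }a\in I.
\end{equation}
We start with a version of \cite[Lemma 5.8]{Gouthier}.

\begin{lemma}\label{start}
There is an action of $G$ on $kK^p$ with stabilizer $\ker(F_G)$ whose coaction $\rho_0$ satisfies
\begin{equation}\label{power}
\rho_0(t^p)=u^p\quad\text{for every $t\in K$ and every lift $u\in K\otimes k[G]$ of $\rho_H(t)$.}
\end{equation}
\end{lemma}

\begin{proof}
By base change, $H^{(p)}$ acts freely on $\spec(K)^{(p)}=\spec(kK^p)$. Condition \eqref{small} says that $F_G$ factors through $H^{(p)}\subseteq G^{(p)}$. So $G$ acts on $kK^p$ through $F_G$, with stabilizer $\ker(F_G)$. If $u=\sum t_i\otimes a_i$ lifts $\rho_H(t)$, then by construction $\rho_0(t^p)=\sum t_i^p\otimes a_i^p=u^p$.
\end{proof}

\begin{defi}[Partial extension]
A \textit{partial extension} is an action of $G$ on a field $E$, with $kK^p\subseteq E\subseteq K$, whose coaction $\rho$ agrees with $\rho_0$ on $kK^p$ and reduces to $\rho_H|_E$ modulo $I$.
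\end{defi}

Reducing \eqref{power} modulo $I$ shows that $\rho_0$ itself is a partial extension. The following lemma, which enlarges partial extensions, is the heart of the proof.

\begin{lemma}\label{adjoin}
Consider a partial extension on $E$ and a $1$-cocycle $c\in E\otimes k[G]$. Let $t\in K\setminus E$ be such that $t\otimes1+c$ lifts $\rho_H(t)$. Then setting $\rho(t)=t\otimes1+c$ prolongs the action to a partial extension on $E(t)$. If the action on $E$ has stabilizer $N$ and \eqref{cut} holds for a subgroup $N'\subseteq N$ normal in $G$, then the action on $E(t)$ has stabilizer $N'$.
\end{lemma}

\begin{proof}
Since $c$ is a cocycle, the formula
$$(y,z)g=(yg,\,z+c(y,g))$$
defines an action of $G$ on $\spec(E)\times\A^1=\spec(E[T])$. Its coaction sends $T^p$ to $T^p\otimes1+c^p$. By \eqref{power} with $u=t\otimes1+c$, it sends the element $t^p\in kK^p$ to $t^p\otimes1+c^p$. Hence $T^p-t^p$ is invariant, and $G$ acts on
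$$E[T]/(T^p-t^p)\simeq E(t).$$
The resulting coaction reduces to $\rho_H$ on $E$ and on $t$, so it is a partial extension. Finally, $g$ fixes $(y,z)$ if and only if $g\in N$ and $c(y,g)=0$, which by \eqref{cut} means that $g\in N'$.
\end{proof}

A count of degrees will allow us to choose $t$ outside $E$.

\begin{lemma}\label{room}
Consider a partial extension on $E$ with stabilizer $N$. If $o(H\cap N)<[K:E]$, then $K^H\not\subseteq E$.
\end{lemma}

\begin{proof}
Suppose that $K^H\subseteq E$, so that $E^H=K^H$. The actions of $H$ on $K$ and of $H/(H\cap N)$ on $E$ are free. Proposition \ref{quotient} gives $[K:K^H]=o(H)$ and $[E:K^H]=o(H)/o(H\cap N)$. Thus $[K:E]=o(H\cap N)$, contrary to the assumption.
\end{proof}

Before the general case, let us see what the construction gives for the group scheme of order $p^2$ in \cite[Example 5.12]{Gouthier}.

\begin{example}
Let $S(U,V)=(U^p+V^p-(U+V)^p)/p\in\mathbb{Z}[U,V]$ and let $G=\spec\big(k[x]/(x^{p^2})\big)$, with comultiplication
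$$x\mapsto x\otimes1+1\otimes x+S(x^p\otimes1,1\otimes x^p).$$
Suppose that $H=\ker(F_G)=\alpha_p$ acts freely on the function field $K$ of a curve. The homomorphism $x|_H$ is a cocycle, so Lemma \ref{vanishing} gives $t\in K$ with $\rho_H(t)=t+x$. Then $K=kK^p(t)$ and $\rho_0(t^p)=t^p+x^p$. The identity $S(U,V)+S(U+V,W)=S(V,W)+S(U,V+W)$ shows that $c=x+S(t^p,x^p)$ is a cocycle of $G$ with values in $kK^p$, and $c$ restricts to $x$ on $H$. By Lemma \ref{adjoin}, the formula
$$\rho(t)=t+x+S(t^p,x^p)$$
extends the given action to a free action of $G$ on $K$.
\end{example}

\subsection{Proof of the main Theorem}

\begin{restated}
Let $k$ be any field of characteristic $p>0$, $G$ be an infinitesimal unipotent $k$-group scheme and $X$ be a $k$-variety with $\dim(X)\geq\dim_k\Lie(G)$. Every generically free rational action on $X$ of a subgroup scheme $H\subseteq G$ extends to a generically free rational action of $G$.
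\end{restated}

\begin{proof}
By Remark \ref{rational}, we have to extend a free action of $H$ on $K=k(X)$ to a free action of $G$. Let $I$ be the ideal of $H$.

\vspace{0.5em}
\noindent\textit{Reduction to \eqref{small}.} Let $H_j\subseteq G$ be the preimage of $H^{(p^j)}$ under the iterated Frobenius $F_G^j$. Its ideal is generated by the elements $a^{p^j}$ with $a\in I$. Since $I$ is nilpotent, the chain $H=H_0\subseteq H_1\subseteq\cdots$ reaches $G$. Each pair $H_j\subseteq H_{j+1}$ satisfies \eqref{small}, and each $H_j$ is unipotent with $\Lie(H_j)\subseteq\Lie(G)$. We may therefore assume \eqref{small} and use the results of \S\ref{partial}.

\vspace{0.5em}
\noindent\textit{From $kK^p$ to $K$.} Consider the partial extensions, on a field $E$, which have a stabilizer $N$ satisfying
\begin{equation}\label{bound}
o(N)\leq[K:E].
\end{equation}
The action of Lemma \ref{start} is one of them, because
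$$o(\ker(F_G))=p^{\dim_k\Lie(G)}\leq p^{\dim(X)}=[K:kK^p].$$
Choose one with $[K:E]$ minimal. If $E=K$, then $N=1$ by \eqref{bound} and we are done. Suppose that $E\neq K$.

If $N\neq1$, take $c$ and $N'$ as in Lemma \ref{cocycle}. If $N=1$, take $c=0$ and $N'=1$. In both cases \eqref{cut} holds and, all the orders and degrees involved being powers of $p$,
\begin{equation}\label{newbound}
o(N')\leq[K:E]/p.
\end{equation}
The restriction of $c$ to $H$ is a cocycle for the free action of $H$ on $K$. By Lemma \ref{vanishing} there exists $t\in K$ such that
\begin{equation}\label{split}
\rho_H(t)=t\otimes1+c|_H.
\end{equation}
We can take $t\notin E$. Indeed, if $t\in E$, then $H\cap N$ fixes $t$, so $c$ vanishes on $\spec(E)\times(H\cap N)$ and \eqref{cut} gives $H\cap N\subseteq N'$. By \eqref{newbound} and Lemma \ref{room} there exists $w\in K^H\setminus E$. The element $t+w$ lies outside $E$ and still satisfies \eqref{split}.

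Lemma \ref{adjoin} now gives a partial extension on $E(t)$ with stabilizer $N'$, and $o(N')\leq[K:E(t)]$ by \eqref{newbound}. This contradicts the minimality of $[K:E]$.
\end{proof}

\begin{rmk}
Theorem \ref{gouthier} follows by taking $H=1$ and $H=\ker(F_G^r)$. In its second assertion the hypothesis on $\dim(X)$ holds automatically. Indeed, if $\ker(F_G^r)$ acts freely on $K$, so does $\ker(F_G)$. The latter fixes $kK^p$, because the elements of its augmentation ideal have zero $p$th power. Propositions \ref{orders} and \ref{quotient} then give $\dim_k\Lie(G)\leq\dim(X)$.
\end{rmk}

\subsection{The trigonalizable case}

We end with a complement, which is not needed for Theorems \ref{gouthier} and \ref{main}. It uses the multiplicative form of Hilbert's Theorem 90: if a finite $k$-group scheme $Q$ acts freely on a field $E$ and $\lambda\colon Q\to\G_m$ is a character, then there exists $e\in E^\times$ \textit{of weight $\lambda$}, meaning that $e(yq)=e(y)\lambda(q)$. To see this, linearize the trivial line bundle on $\spec(E)$ by $\lambda$. By Proposition \ref{quotient} it descends to a line bundle on $\spec(E^Q)$, and any generator provides $e$.

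\begin{prop}\label{trig}
Theorem \ref{main} holds for every infinitesimal trigonalizable $k$-group scheme $G$.
\end{prop}

\begin{proof}
Unipotence was used only to pass from a partial extension on $E$, with stabilizer $N\neq1$ satisfying \eqref{bound}, to one on a field $E(t)$ of degree $p$ over $E$ with stabilizer $N'\subsetneq N$. We redo this step. Let $\lambda_i=x_{ii}$ be the diagonal characters of $G$.

Suppose first that some $\lambda=\lambda_i$ is non-trivial on $N$. Put $N'=N\cap\ker(\lambda)$ and choose $t\in K^\times$ of weight $\lambda|_H$. If $t\in E$, then $H\cap N\subseteq N'$, so Lemma \ref{room} gives $w\in K^H\setminus E$ and we replace $t$ by $wt$. Thus we may assume that $t\notin E$. Let $G$ act on $\spec(E[T])$ by $(y,z)g=(yg,z\lambda(g))$. By \eqref{power} with $u=t\otimes\lambda$, the coaction sends $T^p-t^p$ to $(T^p-t^p)\otimes\lambda^p$. We obtain a partial extension on $E(t)$, and its stabilizer is $N'$ because $t$ is invertible.

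Suppose now that all the $\lambda_i$ are trivial on $N$. Choose $i<j$ as in the proof of Lemma \ref{entry}, and put $x=x_{ij}/\lambda_j$ and $\mu=\lambda_i/\lambda_j$. Matrix multiplication gives
$$x(ng)=x(g)+x(n),\qquad x(gn)=x(g)+\mu(g)x(n)\qquad(g\in G,\ n\in N).$$
So $x|_N$ is a non-zero homomorphism with $x(gng^{-1})=\mu(g)x(n)$, and its kernel $N'$ is normal in $G$. Since $\mu$ is a character of $G/N$, there exists $e\in E^\times$ of weight $\mu$. The cochain $\xi(y,g)=e(y)x(g)$ has coboundary
$$\delta\xi(y,g,g')=e(y)\big(\mu(g)x(g')-x(gg')+x(g)\big),$$
which does not change when $(g,g')$ is replaced by $(ng,g'n')$ with $n,n'\in N$. The proof of Lemma \ref{cocycle}, with $\xi$ in place of $x$, now yields a cocycle $c$ with $c(y,n)=e(y)x(n)$ for $n\in N$. As $e$ is invertible, $c$ satisfies \eqref{cut}, and the rest of the proof of Theorem \ref{main} applies unchanged.
\end{proof}

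\end{document}
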